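\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cqfd}{\hfill$\square$}

\title{The quasi-stationary distributions of multitype CSBP,\\ explosive or not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the quasi-stationary distributions of a continuous-state branching process with $d$ types and an arbitrary branching mechanism. No irreducibility, moment or criticality assumption is made, and extinction may coexist with explosion. These distributions are explicit functions of $k\le d$ Bernstein functions that linearise the cumulant semigroup. When the process explodes almost surely, those with a given rate of decay are the mixtures of a family indexed by a simplex of dimension $k-1$. Uniqueness, which Labb\'e proved for $d=1$, can fail even for an irreducible process. We also obtain limit theorems for the process conditioned on non-explosion.
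\end{abstract}

\section{Introduction}

A multitype continuous-state branching process (CSBP) models a population made of $d\ge1$ types of continuous mass. We begin with the standard facts that we need; see Duffie, Filipovi\'c and Schachermayer~\cite[Theorem 2.7 and Section 6]{DFS}.

Write $\R^d_+=[0,\infty)^d$, $\R^d_{++}=(0,\infty)^d$, $E_d=\R^d_+\setminus\{0\}$ and $|x|=\sum_i|x_i|$. Inequalities between vectors or matrices are entrywise, and $\hat\mu$ denotes the Laplace transform of a measure $\mu$. A \emph{branching mechanism} is a map $\Psi=(\Psi_1,\dots,\Psi_d)$ of the form
\begin{equation}\label{Psi}
\Psi_i(\lambda)=-\ell_i+\sum_j\gamma_{ij}\lambda_j+\frac{\sigma_i^2}{2}\lambda_i^2+\int_{E_d}\big(e^{-\lambda\cdot z}-1+\lambda_iz_i\mathbf 1_{\{|z|<1\}}\big)\,\nu_i(dz),
\end{equation}
where $\ell_i,\sigma_i\ge0$, $\gamma_{ij}\le0$ for $j\ne i$, and $\nu_i$ integrates $1\wedge(z_i^2+\sum_{j\neq i}z_j)$. For $\lambda\in\R^d_{++}$, the equation
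\[
\partial_tu_t(\lambda)=-\Psi(u_t(\lambda)),\qquad u_0(\lambda)=\lambda,
\]
has a unique global solution in $\R^d_{++}$. The $\Psi$-CSBP is the Markov process $Z$ on $\R^d_+\cup\{\infty\}$, absorbed at $0$ and at $\infty$, such that
\begin{equation}\label{Laplace}
\bbE_x\big[e^{-\lambda\cdot Z_t};\,t<T_\infty\big]=e^{-x\cdot u_t(\lambda)}.
\end{equation}
Here $T_\infty$ is the explosion time. We write $T_0$ for the extinction time and $T=T_0\wedge T_\infty$ for the lifetime. Formula \eqref{Laplace} extends $u_t$ continuously to $\R^d_+$, and $u_{t+s}=u_t\circ u_s$. The curve $a_t:=u_t(0)$ is non-decreasing, and $\bbP_x(T_\infty>t)=e^{-x\cdot a_t}$. We call $Z$ \emph{explosive} if $T_\infty<\infty$ almost surely from every $x\in E_d$, that is, if every coordinate of $a_t$ tends to infinity. In that case $T=T_\infty$.

A probability measure $\mu$ on $E_d$ is a \emph{quasi-stationary distribution} (QSD) with \emph{rate of decay} $\beta\ge0$ if
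\[
\forall t\ge0,\qquad\bbP_\mu(Z_t\in\cdot\,,\ T>t)=e^{-\beta t}\mu(\cdot).
\]
Our aim is to find all the QSD, for every $d$ and every $\Psi$.

\subsection{Earlier work: one type, and the extinction case}

Let $d=1$. For processes that die out in finite time, the Yaglom limit and the QSD were obtained by Li~\cite{Li00} and Lambert~\cite{Lambert}. The explosive case is due to Labb\'e~\cite[Theorem 1.1]{Labbe}. He proved that for every $\beta>0$ there is exactly one QSD with rate $\beta$, that it is infinitely divisible, and that its Laplace transform is
\begin{equation}\label{Labbe}
e^{-\beta\Phi(\lambda)},\qquad\Phi(\lambda)=\int_0^\lambda\frac{du}{-\Psi(u)}.
\end{equation}
He also showed that $\bbP_x(Z_t\in\cdot\mid T>t)$ converges to the QSD with rate $-x\Psi(\infty)$ when this number is finite, and escapes to infinity otherwise.

For several types, the classifications that we know of concern subcritical processes with a Perron--Frobenius structure. We refer to Hoppe and Seneta~\cite{HS} and to Hong and Yao~\cite{HY} for discrete populations; the one-type discrete case is treated by Maillard~\cite{Maillard}. The closest result in continuous state is that of Liu, Ren, Song and Sun~\cite{LRSS}. They consider subcritical superprocesses, on a general type space, that can die out in finite time and whose mean semigroup is uniformly asymptotic to a rank one operator. They find exactly one QSD for each rate up to a threshold, and none beyond it. On the side of explosion, Chaumont and Lamoureux~\cite{CL} study when a multitype CSBP is conservative, and Harris, Johnston and Pardo~\cite{HJP} describe one-type trees just before they explode. We are not aware of an earlier classification for a multitype process that can explode.

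The proof of \eqref{Labbe} rests on two features of dimension one. First, the curve $(a_t)$ fills $\R_+$, so that the identity $\hat\mu(a_t)=e^{-\beta t}$ determines $\mu$. For $d\ge2$ it only gives $\hat\mu$ along a curve. Second, an explosive one-type process is non-decreasing. For $d\geq 2$ it may even have a Brownian part, as with $\Psi(\lambda)=(\lambda_1^2-\lambda_2,-\sqrt{\lambda_2})$.

\subsection{Main results: the general case}

Let $\cB_d$ be the cone of Bernstein functions on $\R^d_+$ that vanish at the origin:
\begin{equation}\label{Bernstein}
f(\lambda)=c\cdot\lambda+\int_{E_d}(1-e^{-\lambda\cdot z})\,m(dz),\qquad c\in\R^d_+,\quad\int(1\wedge|z|)\,m(dz)<\infty .
\end{equation}
Fix any $b\in\R^d_{++}$ and put $b_t=u_t(b)$. Let $\Pi$ be the cone of the solutions $\pi:[0,\infty)\to\R^d_+$ of the \emph{linear} equation
\begin{equation}\label{linear}
\dot\pi_t=\pi_t\,D\Psi(b_t),
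\end{equation}
where $\pi_t$ is a row vector and $D\Psi=(\partial_j\Psi_i)_{i,j}$. Let $\Pi_0$ be the subcone defined by
\begin{equation}\label{finite}
\forall s\ge0,\qquad\sup_{t\ge s}\ \pi_t\cdot(b_t-a_{t-s})<\infty .
\end{equation}

\begin{theorem}\label{ThLin}
Let $\Psi$ be any branching mechanism. The cone $\Pi_0$ is generated by $k$ linearly independent solutions $\pi^1,\dots,\pi^k$, where $0\le k\le d$. The limits
\[
g_j(\lambda):=\lim_{t\to\infty}\pi^j_t\cdot\big(u_t(\lambda)-a_t\big),\qquad 1\le j\le k,
\]
exist and are non-zero elements of $\cB_d$. Up to their order and to positive factors, they do not depend on $b$. There are constants $\rho_j\in\R$ and $\kappa_j\ge0$ such that, for all $t\ge0$,
\begin{equation}\label{conj}
g_j\circ u_t=e^{\rho_jt}g_j+\alpha^j_t,\qquad\text{where }\ \alpha^j_t:=\kappa_j\int_0^te^{\rho_js}\,ds .
\end{equation}
\end{theorem}

Put $g=(g_1,\dots,g_k)$ and $\rho=\mathrm{diag}(\rho_1,\dots,\rho_k)$, and define $\alpha_t\in\R^k$ by the same formula for all real $t$. Let $S\subset E_k$ be a Borel set that contains exactly one point of each non-constant orbit of the flow $y\mapsto e^{t\rho}y$. For instance, one may require $y_j=1$ for the first $j$ such that $\rho_jy_j\neq0$. For $\beta\ge0$ and $\rho y\neq0$, the orbit of $y$ carries the measure
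\[
\omega^\beta_y:=\int_\R e^{\beta s-y\cdot\alpha_s}\,\delta_{e^{s\rho}y}\,ds .
\]

\begin{theorem}\label{ThQSD}
Let $\Psi$ be any branching mechanism and let $\beta\ge0$. The formula
\begin{equation}\label{QSD}
1-\hat\mu(\lambda)=c\cdot g(\lambda)+\int_{E_k}\big(1-e^{-y\cdot g(\lambda)}\big)\,m(dy)
\end{equation}
defines a bijection between the QSD with rate $\beta$ and the pairs $(c,m)$, made of a vector $c\in\R^k_+$ and a measure $m$ on $E_k$, such that:
\begin{enumerate}
\item[\rm(a)] $c_j=0$ whenever $\rho_j\neq-\beta$;
\item[\rm(b)] $m=m_0+\int_S\omega^\beta_y\,m_1(dy)$, where $m_0$ is a measure on $\{y\in E_k:\rho y=0,\ \kappa\cdot y=\beta\}$ and $m_1$ is a measure on $S$;
\item[\rm(c)] the right-hand side of \eqref{QSD} has supremum $1$.
\end{enumerate}
In particular there is no QSD when $k=0$.
\end{theorem}

Some comments are in order. By \eqref{conj}, the map $g$ transports $(u_t)$ to the cumulant semigroup of a very simple CSBP: the deterministic motion $y\mapsto e^{t\rho}y$, killed at rate $\kappa\cdot y$. Condition (b) lists the $\beta$-invariant measures of this motion. The substance of Theorem~\ref{ThQSD} is that every QSD of $Z$ factors through $g$.

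The familiar subcritical picture corresponds to $k=1$, $\kappa_1=0$, $\rho_1<0$ and $\sup g_1=1$. For $\beta>0$ the measure $\omega^\beta_1$ is then a multiple of $y^{-1-\beta/|\rho_1|}dy$, and \eqref{QSD} gives $\hat\mu=1-g_1^{\beta/|\rho_1|}$ for $0<\beta\le|\rho_1|$. The outcome is quite different when explosion is possible but not certain. Even for $d=1$, this case is outside the scope of \cite{Lambert} and \cite{Labbe}.

\begin{corollary}\label{CorMixed}
Suppose that every coordinate of $a_t$ has a limit in $(0,\infty)$. The QSD with rate $\beta$ are the convex combinations of the laws with Laplace transforms $1-g_j/\sup g_j$, where $j$ ranges over the indices such that $g_j$ is bounded and $\rho_j=-\beta$. In particular, at most $d$ rates occur.

If $d=1$ and $q=\lim a_t$, there is a QSD if and only if $\int^\infty du/\Psi(u)<\infty$. It is then unique and its rate is $\Psi'(q)$.
\end{corollary}

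\subsection{Main results: the explosive case}

For explosive processes the classification takes a simpler form. For $\beta>0$, let $\Sigma_\beta$ be the simplex $\{y\in\R^k_+:|y|=\beta\}$.

\begin{theorem}\label{ThExplo}
Suppose that $Z$ is explosive. Then $k\ge1$, and $\rho_j\ge0$ and $\kappa_j>0$ for all $j$. Normalise the $g_j$ so that $\kappa_j=1$, and fix $\beta>0$. For each $y\in\Sigma_\beta$, there is a probability measure $\mu_y$ on $E_d$ with
\[
\hat\mu_y(\lambda)=e^{-y\cdot g(\lambda)}\ \text{ if }\rho y=0,\qquad
\hat\mu_y(\lambda)=\frac{\int_\R\exp\big(\beta s-y\cdot\alpha_s-e^{s\rho}y\cdot g(\lambda)\big)\,ds}{\int_\R\exp(\beta s-y\cdot\alpha_s)\,ds}\ \text{ otherwise.}
\]
\begin{enumerate}
\item[\rm(i)] The map $p\mapsto\int\mu_y\,p(dy)$ is a bijection from the probability measures on $\Sigma_\beta$ onto the QSD with rate $\beta$.
\item[\rm(ii)] The $j$-th vertex of $\Sigma_\beta$ gives an infinitely divisible QSD with Laplace transform $e^{-\beta\Phi_j}$, where $\Phi_j=\rho_j^{-1}\log(1+\rho_jg_j)$ if $\rho_j>0$ and $\Phi_j=g_j$ if $\rho_j=0$.
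\item[\rm(iii)] The following are equivalent: $k=1$; the QSD with rate $\beta$ is unique; every QSD with rate $\beta$ is infinitely divisible.
\end{enumerate}
\end{theorem}

Thus every positive rate occurs, and the extreme QSD with that rate form a family of dimension $k-1\le d-1$. Since $\Phi_j(a_t)=t$, the case $d=1$ is exactly \eqref{Labbe}. We turn to the limiting conditional distributions.

\begin{theorem}\label{ThLimit}
Suppose that $Z$ is explosive.
\begin{enumerate}
\item[\rm(i)] Let $k=1$, let $\beta>0$ and let $\eta$ be a probability measure on $E_d$. Then $\bbP_\eta(Z_t\in\cdot\mid T>t)$ converges weakly to the QSD with rate $\beta$ if and only if
\[
\forall s>0,\qquad\hat\eta(a_{t+s})/\hat\eta(a_t)\underset{t\to\infty}{\longrightarrow}e^{-\beta s}.
\]
\item[\rm(ii)] Let $k$ be arbitrary and suppose that $\Psi$ is non-increasing. For $x\in E_d$, put $\beta(x)=-\inf_\lambda x\cdot\Psi(\lambda)\in(0,\infty]$. If $\beta(x)<\infty$, then $\bbP_x(Z_t\in\cdot\mid T>t)$ converges weakly to an infinitely divisible QSD with rate $\beta(x)$. Otherwise $\bbP_x(|Z_t|\le R\mid T>t)\to0$ for every $R$.
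\end{enumerate}
\end{theorem}

The monotonicity assumed in (ii) is automatic when $d=1$, where we recover Labb\'e's dichotomy. It cannot be dropped in higher dimension. Indeed $\Psi(\lambda)=(\lambda_1-\sqrt{\lambda_2},-1)$ is explosive, and
\[
u^1_t(\lambda)-a^1_t=e^{-t}\lambda_1+\int_0^te^{s-t}\big(\sqrt{\lambda_2+s}-\sqrt s\,\big)\,ds\longrightarrow0,
\]
so that the conditioned process started from $(1,0)$ tends to $0$. We do not determine the full domains of attraction when $k\ge2$.

Our last result concerns the value of $k$. Say that $\Psi$ has \emph{finite variation} if $\sigma_i=0$ and $\int(1\wedge|z|)\,\nu_i(dz)<\infty$ for all $i$.

\begin{proposition}\label{PropK}
Suppose that $Z$ is explosive and that $\Psi$ has finite variation. One may take $b=a_1$, and then $\Pi_0=\Pi$. Moreover $k=d$ if and only if
\begin{equation}\label{test}
\sum_{i\ne j}\int_1^\infty\big|\partial_j\Psi_i(a_t)\big|\,\frac{\Psi_j(a_t)}{\Psi_i(a_t)}\,dt<\infty .
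\end{equation}
In particular, for $d=2$, the QSD with a given rate is unique if and only if this sum is infinite.
\end{proposition}

\begin{example}
Let $\Psi(\lambda)=-(\lambda_1^{1/2}+\lambda_2^{\tau},\ \lambda_2^{1/2}+\lambda_1^{\tau})$ with $0<\tau<1$. Each type gives birth to both types. The two coordinates of $a_t$ are equal to the positive solution of $\dot v=v^{1/2}+v^\tau$ issued from $0$. Hence $Z$ is explosive, and the sum in \eqref{test} is $2\tau\int^\infty v^{\tau-1}(v^{1/2}+v^\tau)^{-1}dv$. All the $\rho_j$ vanish, because $\alpha^j_t=g_j(a_t)$ grows at most polynomially.

For $\tau\ge1/2$ there is one QSD for each rate. For $\tau<1/2$, the QSD with rate $\beta$ are the mixtures of the laws with Laplace transforms $e^{-\beta(\theta g_1+(1-\theta)g_2)}$, $\theta\in[0,1]$. So irreducibility does not imply uniqueness, in contrast with the subcritical setting of~\cite{LRSS}.
\end{example}

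The proofs view a QSD as an entrance law from time $-\infty$. Several ideas come from earlier work. The decomposition of entrance laws by reversed martingales follows Dynkin~\cite{Dynkin78}. For superprocesses entering at time $0$, the correspondence between extreme entrance laws and entrance laws of a linear semigroup is due to Dynkin~\cite{Dynkin89}; see also~\cite[Chapter 8]{Li11}. Proposition~\ref{PropRep} is an analogue at time $-\infty$, in which the mean semigroup, which may be infinite here, is replaced by the linearisation along $(b_t)$. The first part of Lemma~\ref{LemCone} is classical~\cite{Blackwell,Borovikov}. Finally, the integrals over orbits in (b) parallel the Kesten--Spitzer formula and its extension in~\cite{Maillard}.

\paragraph{Organisation of the paper.} Section~\ref{SecLin} constructs $g$, shows that all entrance laws from $-\infty$ factor through it, and proves Theorem~\ref{ThLin}. Section~\ref{SecGen} contains the proofs of Theorem~\ref{ThQSD} and Corollary~\ref{CorMixed}. Section~\ref{SecExplo} is devoted to explosive processes.

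\section{The linearising map}\label{SecLin}

We use the following standard properties of $\cB_d$.
\begin{enumerate}
\item[(B1)] A function $f$ lies in $\cB_d$ if and only if $e^{-f}$ is the Laplace transform of an infinitely divisible probability measure on $\R^d_+$. The pair $(c,m)$ in \eqref{Bernstein} is unique.
\item[(B2)] Every $f\in\cB_d$ is continuous, non-decreasing and concave. On $\R^d_{++}$ it is analytic, its partial derivatives are non-increasing, and it is positive unless $f=0$.
\item[(B3)] If $f_n\in\cB_d$ converge pointwise on $\R_+^d$ to a finite function $f$ that is continuous at $0$, then $f\in\cB_d$ and $\nabla f_n\to\nabla f$ on $\R^d_{++}$.
\item[(B4)] If $\varphi\in\cB_k$, $f\in(\cB_d)^k$ and $\theta\in\R^k_+$, then $\varphi(\theta+f)-\varphi(\theta)\in\cB_d$.
\end{enumerate}
By \eqref{Laplace} and (B1), the coordinates of $u_t-a_t$ belong to $\cB_d$. Therefore
\[
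U_tf:=f\circ u_t-f(a_t)
\]
defines a semigroup on $\cB_d$. We set $\cE:=\bigcap_{t\ge0}U_t\cB_d$. This cone is stable under each $U_t$.

On $\R^d_{++}$ the map $u_t$ is the flow of an analytic vector field. Its Jacobian matrix $Du_t$ is thus invertible, and $u_t$ is open there. By analytic continuation, a Laplace transform or a Bernstein function is determined by its composition with $u_t$. In particular $U_tf\ne0$ whenever $f\neq0$.

For $s\le t$ put $J_{s,t}=Du_{t-s}(b_s)$. These matrices have non-negative entries and satisfy $J_{r,t}=J_{s,t}J_{r,s}$ for $r\le s\le t$. Equation \eqref{linear} is equivalent to
\begin{equation}\label{prop}
\forall s\le t,\qquad\pi_s=\pi_tJ_{s,t}.
\end{equation}

\subsection{Construction of $g$}

\begin{lemma}\label{LemCone}
The cone $\Pi$ is generated by at most $d$ linearly independent elements, and $\Pi_0$ is generated by some of them.
\end{lemma}

\begin{proof}
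The map $\pi\mapsto\pi_0$ identifies $\Pi$ with a closed convex subcone of $\R^d_+$. Hence $\Pi$ is generated by its extreme rays, and we must show that these are linearly independent.

Let $\pi,\pi'\in\Pi$. By \eqref{prop}, $(\pi_t\wedge\pi'_t)J_{s,t}$ is non-increasing in $t\geq s$. Its limit $(\pi\sqcap\pi')_s$ defines an element of $\Pi$ that lies below both $\pi$ and $\pi'$. It therefore vanishes when $\pi$ and $\pi'$ span distinct extreme rays.

A non-trivial linear relation between generators of distinct extreme rays has coefficients of both signs. It thus yields $0\neq\pi\le\pi^{(1)}+\dots+\pi^{(n)}$, where $\pi,\pi^{(1)},\dots,\pi^{(n)}$ lie on distinct extreme rays. Then $\pi_t\le\sum_j\pi_t\wedge\pi^{(j)}_t$. Multiplying by $J_{s,t}$ and letting $t\to\infty$, we get $\pi\le\sum_j\pi\sqcap\pi^{(j)}=0$, a contradiction.

Finally $b_t-a_{t-s}\ge0$, so a finite sum of elements of $\Pi$ satisfies \eqref{finite} if and only if each term does.
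\end{proof}

\begin{lemma}\label{LemG}
For $\pi\in\Pi$, $s\ge0$ and $\lambda\in\R^d_+$, the limit
\[
G^s_\pi(\lambda):=\lim_{t\to\infty}\pi_t\cdot\big(u_{t-s}(\lambda)-b_t\big)\in[-\infty,\infty)
\]
exists and is a non-increasing limit. If $\pi\in\Pi_0$, then $g^s_\pi:=G^s_\pi-G^s_\pi(0)$ belongs to $\cE$, and
\[
U_rg^{s+r}_\pi=g^s_\pi,\qquad G^0_\pi=g^0_\pi-g^0_\pi(b),\qquad\nabla g^0_\pi(b)=\pi_0 .
\]
\end{lemma}

\begin{proof}
By concavity, $u_r(v)-b_{t+r}\le J_{t,t+r}(v-b_t)$ for all $v\in\R^d_+$. Take $v=u_{t-s}(\lambda)$ and multiply by $\pi_{t+r}$. With \eqref{prop}, this gives the monotonicity in $t$.

Condition \eqref{finite} now reads: $G^s_\pi(0)>-\infty$ for all $s$. Under this condition $G^s_\pi$ is finite. It is non-decreasing in $\lambda$, and it is upper semicontinuous as a non-increasing limit of continuous functions. So it is continuous at $0$. By (B3), $g^s_\pi=\lim_t\pi_t\cdot(u_{t-s}-a_{t-s})$ lies in $\cB_d$, and $\nabla g^0_\pi(b)=\lim_t\pi_tJ_{0,t}=\pi_0$. The other identities follow from $G^{s+r}_\pi\circ u_r=G^s_\pi$ and $G^0_\pi(b)=0$. The first of them shows that $g^s_\pi\in\cE$.
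\end{proof}

Let $\pi^1,\dots,\pi^k$ be the generators of $\Pi_0$ and put $g_j=g^0_{\pi^j}$. These are the functions of Theorem~\ref{ThLin}. The rows $\pi^j_0$ of $Dg(b)$ are linearly independent. Consequently, when $k\geq1$,
\begin{equation}\label{open}
g(\R^d_{++})\text{ contains a non-empty open subset of }\R^k_{++}.
\end{equation}
A Laplace transform or a Bernstein function on $\R^k_+$ is therefore determined by its composition with $g$.

\subsection{Entrance laws from $-\infty$}

Call a finite measure $\eta$ on $\R^d_+$ \emph{eternal} if, for every integer $n\ge0$, there is a finite measure $\eta^n$ on $\R^d_+$ such that $\hat\eta=\hat\eta^n\circ u_n$.

\begin{proposition}\label{PropRep}
If $\eta$ is eternal, there is a unique finite measure $M$ on $\R^k_+$ such that $\hat\eta=\hat M\circ g$. If $f\in\cE$, there is a unique $\varphi\in\cB_k$ such that $f=\varphi\circ g$.
\end{proposition}

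\begin{proof}
Uniqueness follows from \eqref{open}. For existence, we may assume that $\hat\eta(b)=1$. Then $\tilde\eta^n(dx):=e^{-x\cdot b_n}\eta^n(dx)$ is a probability measure. It has a finite mean because $b_n\in\R^d_{++}$.

The Laplace transforms $\hat\eta^n$ and $\hat\eta^{n+1}\circ u_1$ have the same composition with $u_n$, so they are equal. This means that the probability kernel
\[
Q_n(x,dz):=e^{x\cdot b_{n+1}-z\cdot b_n}\,\bbP_x(Z_1\in dz,\ T_\infty>1)
\]
sends $\tilde\eta^{n+1}$ to $\tilde\eta^n$. By Kolmogorov's theorem there is a sequence $(X_n)_{n\ge0}$ such that $X_n$ has law $\tilde\eta^n$, and has conditional law $Q_n(X_{n+1},\cdot)$ given $\cG_{n+1}$. Here $\cG_n=\sigma(X_n,X_{n+1},\dots)$, and we put $\cG_\infty=\bigcap_n\cG_n$. For integers $l\le n$ and $\lambda\in\R^d_+$, we get
\begin{equation}\label{cond}
\bbE\big[e^{-X_l\cdot(\lambda-b_l)}\,\big|\,\cG_n\big]=e^{-X_n\cdot(u_{n-l}(\lambda)-b_n)}.
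\end{equation}
Differentiating at $\lambda=b_l$ gives $\bbE[X_l\mid\cG_n]=X_nJ_{l,n}$. Hence the vectors $\xi_n:=\bbE[X_n\mid\cG_\infty]$ almost surely satisfy $\xi_l=\xi_nJ_{l,n}$. They are the values at integer times of a random element $\xi$ of $\Pi$.

Fix $l$ and $\lambda$, and set $W_n=X_n\cdot(u_{n-l}(\lambda)-b_n)$ for $n\geq l$. Then \eqref{cond} reads $e^{-W_n}=\bbE[e^{-W_l}\mid\cG_n]$. By the convergence theorem for reversed martingales,
\[
W_n\longrightarrow W_\infty:=-\log\bbE[e^{-W_l}\mid\cG_\infty]\qquad\text{almost surely.}
\]
Jensen's inequality and the bound $-w\le e^{-w}$ give
\[
-\bbE[e^{-W_l}\mid\cG_n]\le W_n\le\bbE[W_l\mid\cG_n].
\]
Thus $(W_n)$ is uniformly integrable and converges in $L^1$. As $W_\infty$ is $\cG_\infty$-measurable,
\[
\xi_n\cdot\big(u_{n-l}(\lambda)-b_n\big)=\bbE[W_n\mid\cG_\infty]\longrightarrow W_\infty\qquad\text{in }L^1 .
\]
Comparing with Lemma~\ref{LemG}, we conclude that $G^l_\xi(\lambda)=W_\infty$ almost surely.

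First take $\lambda=0$. Almost surely, $G^l_\xi(0)$ is finite for every integer $l$. Since $G^s_\xi(0)$ is non-increasing in $s$, we have $\xi\in\Pi_0$. So $\xi=\sum_jY_j\pi^j$ for some random vector $Y\in\R^k_+$. Next take $l=0$:
\[
\hat\eta(\lambda)=\bbE[e^{-W_0}]=\bbE\big[e^{-G^0_\xi(\lambda)}\big]=\bbE\big[e^{-Y\cdot(g(\lambda)-g(b))}\big].
\]
The measure $M(dy)=e^{y\cdot g(b)}\,\bbP(Y\in dy)$ has mass $\hat\eta(0)$ and satisfies $\hat\eta=\hat M\circ g$.

Now let $f\in\cE$, and write $f=U_nf_n$ with $f_n\in\cB_d$. For each integer $N\ge1$, the function $e^{-f/N}$ is a constant multiple of $e^{-f_n/N}\circ u_n$. By (B1) it is the Laplace transform of an eternal probability measure. Hence $e^{-f/N}=\hat M_N\circ g$ for a probability measure $M_N$. By uniqueness, $\hat M_1=(\hat M_N)^N$. So $M_1$ is infinitely divisible, and $\varphi=-\log\hat M_1$ has the required property.
\end{proof}

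\subsection{Proof of Theorem~\ref{ThLin}}

It remains to prove \eqref{conj} and the independence of $b$. Both rely on a rigidity lemma, which we prove afterwards. Call a matrix \emph{monomial} if it is the product of a permutation matrix and a diagonal matrix with positive diagonal entries.

\begin{lemma}\label{LemRigid}
Let $\psi,\chi:\R^k_+\to\R^k_+$ be such that the coordinates of $\psi-\psi(0)$ and $\chi-\chi(0)$ are non-zero elements of $\cB_k$. If $\chi\circ\psi-\mathrm{id}$ is constant on a non-empty open subset of $\R^k_{++}$, then $\psi$ is affine and its linear part is monomial.
\end{lemma}

Assume that $k\geq1$ and fix $t\ge0$. The functions $U_tg_j$ and $g^t_{\pi^j}$ are non-zero elements of $\cE$. By Proposition~\ref{PropRep}, there are maps $\psi_t$ and $\chi_t$ of the kind considered in the lemma such that
\[
g\circ u_t=\psi_t\circ g,\qquad(g^t_{\pi^1},\dots,g^t_{\pi^k})=\chi_t\circ g .
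\]
The identity $U_tg^t_{\pi^j}=g_j$ shows that $\chi_t\circ\psi_t\circ g-g$ is constant. By \eqref{open} and Lemma~\ref{LemRigid}, there is a monomial matrix $L_t$ such that
\[
g\circ u_t=L_t\,g+g(a_t).
\]
We have $L_t\,Dg(b)=Dg(b_t)J_{0,t}$, and $Dg(b)$ has rank $k$. So $t\mapsto L_t$ is continuous. As $L_0$ is the identity, every $L_t$ is diagonal. Moreover $L_{t+s}=L_tL_s$, whence $L_t=e^{t\rho}$ for a real diagonal matrix $\rho$.

The function $\alpha_t:=g(a_t)=g(b_t)-e^{t\rho}g(b)$ is $C^1$ on $[0,\infty)$ and non-decreasing. It satisfies $\alpha_0=0$ and $\alpha_{t+s}=e^{t\rho}\alpha_s+\alpha_t$. Differentiating at $s=0$ gives $\dot\alpha_t=e^{t\rho}\kappa$ with $\kappa:=\dot\alpha_0\ge0$. This proves \eqref{conj}.

Finally, let $g'$, with $k'$ coordinates, be built from another point $b'$. The cone $\cE$ does not depend on $b$. So Proposition~\ref{PropRep} gives $g'=\psi\circ g$ and $g=\chi\circ g'$, where $\psi$ and $\chi$ have Bernstein coordinates. Comparing the ranks of the Jacobian matrices at $b$ and at $b'$ yields $k=k'$. By Lemma~\ref{LemRigid}, $\psi$ is linear and monomial.\cqfd

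\medskip\noindent\emph{Proof of Lemma~\ref{LemRigid}.} By (B2), $\psi$ maps $\R^k_{++}$ into itself, so $\chi\circ\psi$ is analytic there. Hence $D\chi(\psi(\theta))D\psi(\theta)=I$ for all $\theta\in\R^k_{++}$. Both factors have non-negative entries, which are non-increasing in $\theta$. For $\theta\le\theta'$ this gives
\[
I=D\chi(\psi(\theta))D\psi(\theta)\ \ge\ D\chi(\psi(\theta))D\psi(\theta')\ \ge\ D\chi(\psi(\theta'))D\psi(\theta')=I .
\]
Therefore $D\psi(\theta')=D\psi(\theta)$. Any two points have a common upper bound, so $D\psi$ is constant. A non-negative matrix with a non-negative inverse is monomial.\cqfd

\section{Quasi-stationary distributions in the general case}\label{SecGen}

\subsection{Proof of Theorem~\ref{ThQSD}}

The functions $f=1-\hat\mu$, where $\mu$ is a probability measure on $E_d$, are exactly the elements of $\cB_d$ with supremum $1$. For such a function, \eqref{Laplace} gives
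\[
\bbE_\mu\big[1-e^{-\lambda\cdot Z_t};\,T>t\big]=\hat\mu(a_t)-\hat\mu(u_t(\lambda))=U_tf(\lambda).
\]
Hence $\mu$ is a QSD with rate $\beta$ if and only if
\begin{equation}\label{eigen}
\forall t\ge0,\qquad U_tf=e^{-\beta t}f .
\end{equation}
Every solution $f\in\cB_d$ of \eqref{eigen} lies in $\cE$. By Proposition~\ref{PropRep}, it equals $\varphi\circ g$ for a unique $\varphi\in\cB_k$. Writing $(c,m)$ for the characteristics of $\varphi$, we obtain \eqref{QSD} and (c).

Conversely, suppose that a pair $(c,m)$ satisfies (c). Since $g$ maps $\R^d_{++}$ into $\R^k_{++}$, the measure $m$ integrates $1\wedge|y|$. So $(c,m)$ defines some $\varphi\in\cB_k$. By (B4), $\varphi\circ g$ belongs to $\cB_d$, and it has supremum $1$.

It remains to show that $\varphi\circ g$ solves \eqref{eigen} if and only if (a) and (b) hold. By \eqref{conj},
\[
U_t(\varphi\circ g)=e^{t\rho}c\cdot g+\int_{E_k}\big(1-e^{-e^{t\rho}y\cdot g}\big)\,e^{-y\cdot\alpha_t}\,m(dy).
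\]
By \eqref{open} and (B1), Equation \eqref{eigen} therefore splits into two conditions. The first is $e^{t\rho}c=e^{-\beta t}c$, which is (a). The second is
\begin{equation}\label{inv}
\int F(e^{t\rho}y)\,e^{-y\cdot\alpha_t}\,m(dy)=e^{-\beta t}\int F(y)\,m(dy)
\end{equation}
for all $t\ge0$ and all Borel functions $F\ge0$.

We examine \eqref{inv} separately on the two invariant sets $\{\rho y=0\}$ and $\{\rho y\ne0\}$. On the first one, $e^{t\rho}y=y$ and $y\cdot\alpha_t=t\,\kappa\cdot y$. There, \eqref{inv} says that $m$ is carried by $\{\kappa\cdot y=\beta\}$.

The second set is Borel isomorphic to $S\times\R$ through $(y,s)\mapsto e^{s\rho}y$. Note that $\alpha_{s+t}=\alpha_s+e^{s\rho}\alpha_t$ for all real $s$ and $t$. In the coordinates $(y,s)$, \eqref{inv} thus says that the measure $e^{-\beta s+y\cdot\alpha_s}\,m(dy,ds)$ is invariant under translations of $s$. This measure is finite on each set $\{1/n\le|y|\le n\}\times[0,1]$. So it is invariant if and only if it has the form $m_1(dy)\,ds$. This is (b).\cqfd

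\subsection{Proof of Corollary~\ref{CorMixed}}

The function $\alpha^j_t=g_j(a_t)$ is bounded, and it is positive for large $t$. Hence $\kappa_j>0$ and $\rho_j<0$ for all $j$, and the flow has no fixed point in $E_k$. For $y\in E_k$ and $s\to-\infty$, both $|e^{s\rho}y|$ and $\beta s-y\cdot\alpha_s$ tend to $+\infty$. Thus each $\omega^\beta_y$ gives infinite mass to the complement of the unit ball. Conditions (b) and (c) force $m=0$, and the first assertion follows.

Let $d=1$. Then $q$ is a root of the convex function $\Psi$, which is negative on $(0,q)$. So $\Psi'(q)>0$. Take $b=q$. The cone $\Pi$ is generated by $\pi_t=e^{\Psi'(q)t}$. As $\Psi$ is smooth at $q$, we have $q-a_t=O(e^{-\Psi'(q)t})$. Hence \eqref{finite} holds and $k=1$. Differentiating \eqref{conj} at $q$ gives $\rho_1=-\Psi'(q)$, and
\[
g(u_1(\lambda))-g(q)=e^{-\Psi'(q)}\big(g(\lambda)-g(q)\big).
\]
If $u_1$ is bounded, this shows that $g$ is bounded. If $u_1$ is unbounded and $g$ is bounded, letting $\lambda\to\infty$ gives $\sup g=g(q)$. This is impossible because $g$ is strictly increasing. Finally, $u_1$ is bounded if and only if $\int^\infty du/\Psi(u)<\infty$, since $\int_{u_1(\lambda)}^\lambda du/\Psi(u)=1$ for $\lambda>q$.\cqfd

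\section{The explosive case}\label{SecExplo}

Throughout this section $Z$ is explosive. As $T=T_\infty$, a probability measure $\mu$ on $E_d$ is a QSD with rate $\beta$ if and only if $\hat\mu\circ u_t=e^{-\beta t}\hat\mu$ for all $t$.

\begin{lemma}\label{LemPos}
We have $a_t\in\R^d_{++}$ for all $t>0$, and $a_t\to0$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
The second claim holds because $a_t\le u_t(\lambda)\to\lambda$ for every $\lambda\in\R^d_{++}$.

The set $\{i:a^i_t>0\}$ is non-decreasing in $t$, so it equals a fixed set $I$ on some interval $(0,2\epsilon]$. Suppose that some $i$ is not in $I$. For every such $i$ we have $u^i_\epsilon(a_\epsilon)=a^i_{2\epsilon}=0$. The function $u^i_\epsilon$ is non-negative, non-decreasing and concave. It therefore vanishes on the face $\{\lambda:\lambda_j=0\text{ for all }j\notin I\}$. This face is then stable under $u_\epsilon$, so that $a^i_{n\epsilon}=0$ for all $n$. This contradicts explosion.
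\end{proof}

\subsection{Proof of Theorem~\ref{ThExplo}}

We first show that $k\ge1$. By Proposition~\ref{PropRep}, it suffices to find a non-zero element of $\cE$. Put $f_n=|u_n-a_n|\in\cB_d$, so that $U_1f_n=f_{n+1}$, and let
\[
\Delta_n:=f_n(a_1)=|a_{n+1}|-|a_n| .
\]
Since $\sum_n\Delta_n=\infty$, the sequence $2^n\Delta_n$ is unbounded. Along its record times $n$, we have $\Delta_n>0$ and $\Delta_{n-l}\le2^l\Delta_n$ for all $l\le n$.

For fixed $l$, the concave non-decreasing functions $f_{n-l}/\Delta_n$ are thus bounded at the point $a_1\in\R^d_{++}$, hence locally bounded. Along a subsequence of record times they converge locally uniformly on $\R^d_{++}$, simultaneously for all $l$. Now $f_{n-l}=U_1f_{n-l-1}$, and $u_1$ maps $\R^d_+$ continuously into $\R^d_{++}$. So the convergence holds on the whole of $\R^d_+$, and the limit $F_l$ is continuous. By (B3), $F_l\in\cB_d$. Moreover $U_1F_{l+1}=F_l$ and $F_0(a_1)=1$. Hence $F_0\in\cE\setminus\{0\}$.

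Next, $\alpha^j_1=g_j(a_1)>0$, so $\kappa_j>0$. From now on $\kappa_j=1$. Suppose that $\rho_j<0$. All the coordinates of $a_t$ tend to infinity, so $\sup g_j=\lim_t\alpha^j_t=1/|\rho_j|$. Hence $1+\rho_jg_j=\hat\eta$ for a probability measure $\eta$. By \eqref{conj} we have $\hat\eta\circ u_t=e^{\rho_jt}\hat\eta$, so $\eta$ is eternal. Proposition~\ref{PropRep} and \eqref{open} give a measure $M$ such that $\hat M(\theta)=1+\rho_j\theta_j$ on an open set, and therefore on all of $\R^k_{++}$. This is absurd, since the right-hand side takes negative values. Thus $\rho_j\ge0$.

(i) We now know that $g_j(a_t)\to\infty$ for all $j$. Condition (c) of Theorem~\ref{ThQSD} therefore means that $c=0$ and that $m$ is a probability measure, and \eqref{QSD} becomes $\hat\mu=\hat m\circ g$.

Let $\rho y\ne0$ and put $|y|_0=\sum_{j:\rho_j=0}y_j$. Then
\[
\beta s-y\cdot\alpha_s=(\beta-|y|_0)\,s-\sum_{j:\rho_j>0}y_j\,\frac{e^{\rho_js}-1}{\rho_j},
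\]
so $\omega^\beta_y$ is finite if and only if $|y|_0<\beta$. Along the orbit of $y$, the norm increases strictly from $|y|_0$ to $\infty$. The orbits of finite mass are thus exactly those that meet $\Sigma_\beta$, and they meet it once. We choose $S$ so that it contains $\Sigma_\beta\cap\{\rho y\ne0\}$. Note also that the set carrying $m_0$ in (b) is $\Sigma_\beta\cap\{\rho y=0\}$.

For $y\in\Sigma_\beta$, let $\bar\omega_y$ be $\delta_y$ if $\rho y=0$, and $\omega^\beta_y$ divided by its mass otherwise. The probability measures satisfying (b) are then the mixtures $\int\bar\omega_y\,p(dy)$, with $p$ a probability measure on $\Sigma_\beta$. The mixture determines $p$, because distinct points of $\Sigma_\beta$ have disjoint orbits. Since $\hat\mu_y$ is the Laplace transform of $\bar\omega_y$ composed with $g$, assertion (i) follows.

(ii) Let $y$ be the $j$-th vertex. The case $\rho_j=0$ is immediate. If $\rho_j>0$, the change of variable $v=\beta e^{\rho_js}$ shows that $\bar\omega_y$ is the law on the $j$-th axis with density proportional to $v^{\beta/\rho_j-1}e^{-v/\rho_j}$. Therefore $\hat\mu_y=(1+\rho_jg_j)^{-\beta/\rho_j}$. In both cases $\Phi_j\in\cB_d$ by (B4).

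(iii) By (i), uniqueness is equivalent to $k=1$. In that case the QSD is infinitely divisible by (ii). Now let $k\ge2$, and let $\mu$ be the average of the QSD attached to the first two vertices. Suppose that $\hat\mu=e^{-f}$ with $f\in\cB_d$. Then $f\circ u_t=f+\beta t$, so $U_tf=f$ and $f\in\cE$. By Proposition~\ref{PropRep}, the measure $m$ such that $\hat\mu=\hat m\circ g$ is infinitely divisible. In particular $m=N*N$ for some probability measure $N$ on $\R^k_+$. The measure $m$ charges both $\{y_1>0\}$ and $\{y_2>0\}$, hence so does $N$. Then $N*N$ charges their intersection. But $m$ is carried by the coordinate axes, a contradiction.\cqfd

\subsection{Proof of Theorem~\ref{ThLimit}}

(i) Let $\eta_t=\bbP_\eta(Z_t\in\cdot\mid T>t)$, and let $\mu$ be the QSD with rate $\beta$. We have $\hat\eta_t=\hat\eta\circ u_t/\hat\eta(a_t)$. The condition in the statement thus reads $\hat\eta_t(a_s)\to e^{-\beta s}=\hat\mu(a_s)$, and it is necessary.

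Assume that it holds. For $s,R>0$,
\[
\limsup_{t\to\infty}\eta_t(|x|>R)\le\frac{1-e^{-\beta s}}{1-\exp(-R\min_ia^i_s)} .
\]
Letting $R\to\infty$ and then $s\to0$, we see from Lemma~\ref{LemPos} that $\eta_t$ is tight on $\R^d_+$ as $t\to\infty$. From any sequence of times tending to infinity, extract a subsequence $(t_n)$ such that $\eta_{t_n-l}$ has a weak limit $\zeta_l$ for every integer $l\ge0$. Passing to the limit in $\hat\eta_t=\hat\eta_{t-l}\circ u_l/\hat\eta_{t-l}(a_l)$ gives $\hat\zeta_0=e^{\beta l}\,\hat\zeta_l\circ u_l$. So $\zeta_0$ is eternal, and $\hat\zeta_0=\hat M\circ g$ for a measure $M$ on $\R_+$.

Evaluating at $a_s$ yields $\hat M(\alpha_s)=e^{-\beta s}$. Since $s\mapsto\alpha_s$ maps $[0,\infty)$ onto itself, this determines $M$. The same reasoning applies to the eternal measure $\mu$. Hence $\zeta_0=\mu$.

(ii) The conditional law has Laplace transform $\exp(-x\cdot(u_t-a_t))$. For $t>0$,
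\[
\partial_t\big(u_t(\lambda)-a_t\big)=\Psi(a_t)-\Psi(u_t(\lambda))\ge0 .
\]
So $x\cdot(u_t-a_t)$ increases to a non-decreasing function $f$ with values in $[0,\infty]$. As all the coordinates of $a_t$ tend to infinity,
\[
f(a_s)=-\lim_{t\to\infty}\int_t^{t+s}x\cdot\Psi(a_r)\,dr=s\,\beta(x),\qquad s>0 .
\]
If $\beta(x)=\infty$, then $f=\infty$ on $\R^d_{++}$ because $a_s\to0$ as $s\downarrow0$. This is the second claim.

If $\beta(x)<\infty$, then $f$ is finite and unbounded, and it is continuous at $0$ by Lemma~\ref{LemPos}. By (B3) and (B1), $e^{-f}$ is the Laplace transform of an infinitely divisible law, which does not charge $0$ and is the weak limit of the conditional laws. Finally
\[
x\cdot\big(u_t(u_s(\lambda))-a_t\big)=x\cdot\big(u_{t+s}(\lambda)-a_{t+s}\big)+x\cdot(a_{t+s}-a_t).
\]
In the limit, $f\circ u_s=f+\beta(x)s$. So this law is a QSD with rate $\beta(x)$.\cqfd

\subsection{Proof of Proposition~\ref{PropK}}

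By Lemma~\ref{LemPos} we may take $b=a_1$, so that $b_t=a_{t+1}$. For $t>0$, the vector $h_t:=\dot a_t=-\Psi(a_t)$ is non-negative and solves $\dot h_t=-D\Psi(a_t)h_t$. The off-diagonal entries of $D\Psi$ are non-positive. In the finite variation case, its diagonal entries are bounded above by a constant $C\ge0$. Hence $e^{Ct}h_t$ is non-decreasing. Together with Lemma~\ref{LemPos}, this shows that $h_t\in\R^d_{++}$ for all $t>0$.

We have $h_{t+1}=J_{0,t}h_1$, so $\pi_t\cdot h_{t+1}=\pi_0\cdot h_1$ for every $\pi\in\Pi$. Therefore
\[
\pi_t\cdot(b_t-a_{t-s})=\int_{t-s}^{t+1}\pi_t\cdot h_r\,dr\le(s+1)\,e^{C(s+1)}\,\pi_0\cdot h_1 ,
\]
and $\Pi_0=\Pi$.

Consider the simplices
\[
K_t:=\{xJ_{0,t}:\ x\in\R^d_+,\ x\cdot h_{t+1}\le1\}.
\]
They are non-increasing in $t$, and their intersection is $\{\pi_0:\pi\in\Pi,\ \pi_0\cdot h_1\le1\}$. This set has positive volume if and only if $k=d$. Now
\[
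\mathrm{vol}(K_t)=\frac{\det J_{0,t}}{d!\,\prod_ih^i_{t+1}},
\]
and Liouville's formula gives
\[
\frac{d}{dt}\log\mathrm{vol}(K_t)=-\sum_i\partial_i\Psi_i(a_{t+1})+\sum_{i,j}\partial_j\Psi_i(a_{t+1})\frac{h^j_{t+1}}{h^i_{t+1}}
=-\sum_{i\ne j}\big|\partial_j\Psi_i(a_{t+1})\big|\frac{h^j_{t+1}}{h^i_{t+1}} .
\]
The volume thus has a positive limit if and only if \eqref{test} holds. For $d=2$ we have $k\in\{1,2\}$, and Theorem~\ref{ThExplo}(iii) gives the last assertion.\cqfd

\begin{thebibliography}{99}
\bibitem{Blackwell} D. Blackwell. Finite non-homogeneous chains. \emph{Ann. of Math.} 46 (1945), 594--599.
\bibitem{Borovikov} V. Borovikov. On the intersection of a sequence of simplexes. \emph{Uspekhi Mat. Nauk} 7 (1952), 179--180.
\bibitem{CL} L. Chaumont and C. Lamoureux. On conservativity of multitype continuous-state branching processes. arXiv:2610.23649 (2026).
\bibitem{DFS} D. Duffie, D. Filipovi\'c and W. Schachermayer. Affine processes and applications in finance. \emph{Ann. Appl. Probab.} 13 (2003), 984--1053.
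\bibitem{Dynkin78} E. B. Dynkin. Sufficient statistics and extreme points. \emph{Ann. Probab.} 6 (1978), 705--730.
\bibitem{Dynkin89} E. B. Dynkin. Three classes of infinite dimensional diffusions. \emph{J. Funct. Anal.} 86 (1989), 75--110.
\bibitem{HJP} S. C. Harris, S. G. G. Johnston and J. C. Pardo. Behaviour near explosion in continuous-time Galton--Watson trees. arXiv:2610.01810 (2026).
\bibitem{HY} W. Hong and D. Yao. Quasi-stationary distributions for subcritical branching Markov chains. arXiv:2405.04284 (2024).
\bibitem{HS} F. Hoppe and E. Seneta. Analytical methods for discrete branching processes. In \emph{Branching Processes (Saint Hippolyte, 1976)}, Dekker, 1978.
\bibitem{Labbe} C. Labb\'e. Quasi-stationary distributions associated with explosive CSBP. \emph{Electron. Commun. Probab.} 18 (2013), no.~57.
\bibitem{Lambert} A. Lambert. Quasi-stationary distributions and the continuous-state branching process conditioned to be never extinct. \emph{Electron. J. Probab.} 12 (2007), 420--446.
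\bibitem{Li00} Z. Li. Asymptotic behaviour of continuous time and state branching processes. \emph{J. Austral. Math. Soc. Ser. A} 68 (2000), 68--84.
\bibitem{Li11} Z. Li. \emph{Measure-Valued Branching Markov Processes}. Springer, 2011.
\bibitem{LRSS} R. Liu, Y.-X. Ren, R. Song and Z. Sun. Quasi-stationary distributions for subcritical superprocesses. \emph{Stochastic Process. Appl.} 132 (2021), 108--134.
\bibitem{Maillard} P. Maillard. The $\lambda$-invariant measures of subcritical Bienaym\'e--Galton--Watson processes. \emph{Bernoulli} 24 (2018), 297--315.
\end{thebibliography}

\end{document}
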